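# Exact correlation amplitude at the ends of the critical $S=\frac12$ XXZ chain: Bethe-ansatz proof for an open chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation between the two end spins of the open $S=\frac12$ XXZ chain is studied for all anisotropies $-1<\Delta<1$. Its integral over imaginary time, the end-to-end transverse susceptibility, is proved to behave as $-A_eL^{1-2\eta}$ for large even length $L$, and $A_e$ is obtained in closed form. The proof is carried out on the lattice and uses neither bosonization nor a string hypothesis. An exact sum rule gives the local susceptibility of an end spin as well. When combined with the usual low-energy field theory, the result also fixes the amplitudes of equal-time correlation functions that involve an end spin.

---

Field theory predicts the exponents of a critical spin chain much more easily than the amplitudes in front of its power laws. The standard example is the XXZ chain,

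$$
\mathcal H=\sum_{j=1}^{L-1}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right),\qquad \Delta=\cos\gamma,\quad 0<\gamma<\pi . \tag{1}
$$

Far from the ends, its leading ground-state correlation is expected to be [1]

$$
\langle S^x_jS^x_k\rangle\simeq(-1)^{j-k}\frac{A_x}{|j-k|^{\eta}},\qquad \eta=1-\frac{\gamma}{\pi}. \tag{2}
$$

Hikihara and Furusaki [2] estimated $A_x$ and two further bulk amplitudes by fitting numerical data for open chains. Their values supported the formula for $A_x$ conjectured by Lukyanov and Zamolodchikov [3]. Formulas for the other two followed [4], and the numerical method was extended to dimer correlations [5]. In a nonzero field the amplitudes have been expressed through Fredholm determinants [6]. The closed forms all rest on field-theoretical assumptions. Recent rigorous work gives power-law bounds on $\langle S^x_jS^x_k\rangle$ [7] and the Gaussian limit of the six-vertex height function [8], but it does not determine these amplitudes.

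At the ends of the chain less is known. An end spin has scaling dimension $\eta$ [9], and boundary one-point functions have been calculated exactly [10]. The amplitude of an end spin does not follow from the bulk amplitudes, because at $j=1$ all terms of the bosonization formula of Ref. [2] contribute at the same order in $L$. One could look for it by matching to the boundary sine-Gordon model [11], but that would again assume the field theory.

In this paper we determine this amplitude directly from Eq. (1). Let $L=2M$ be even, let $|0\rangle$ be the ground state with energy $\mathcal E$, and define

$$
\chi_{jk}=\int_{-\infty}^{\infty}d\tau\,\langle T_\tau S^x_j(\tau)S^x_k(0)\rangle=2\langle S^x_j(\mathcal H-\mathcal E)^{-1}S^x_k\rangle . \tag{3}
$$

We prove two statements for every $-1<\Delta<1$. For each even $L$,

$$
\Delta\chi_{11}-\chi_{1L}=1, \tag{4}
$$

and as $L\to\infty$,

$$
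\chi_{1L}=-A_e\,L^{1-2\eta}\,[1+o(1)], \tag{5}
$$

where

$$
A_e=\frac{\Gamma(\eta)^3}{8\sqrt\pi\,(1-\eta)\sin(\pi\eta)\,\Gamma(\eta+\frac12)}\left(\frac{2}{\pi\kappa}\right)^{2-2\eta},\qquad
\kappa=\frac{\Gamma\big(\frac{\eta}{2-2\eta}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2-2\eta}\big)} . \tag{6}
$$

We know of no earlier formula for $A_e$. The proof has three parts. We express $\chi_{1L}$ through the Bethe roots, find the limit of the largest roots, and then estimate the inverse Gaudin matrix. Throughout, $q=e^{i\gamma}$, $\mu=\pi/2\gamma$, and $*$ denotes convolution. All $O(\cdot)$ bounds are uniform in $L$ at fixed $\gamma$.

We first recall why $|0\rangle$ is unique (cf. Ref. [12]). With the spins quantized along $x$, the phases can be chosen so that the nonzero off-diagonal elements of $\mathcal H$ are $-(1\pm\Delta)/4$. By the Perron–Frobenius theorem there is one lowest state for each value of $\prod_j\sigma^x_j$, so the ground level is at most doubly degenerate. Levels with $S^z\ne0$ come in pairs. None of them can therefore reach the lowest $S^z=0$ level as $\Delta$ moves away from zero. That level is simple, by the same theorem in the $z$ basis. Thus $|0\rangle$ is unique, real, and invariant up to a sign under spin flip. In particular, $\chi_{jk}=\langle\sigma^-_j(\mathcal H-\mathcal E)^{-1}\sigma^+_k\rangle$ is real.

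The sum rule comes from the quantum-group generator [13] $J=\sum_jJ_j$, where

$$
J_j=\sigma^+_jq^{D_j},\qquad D_j=\tfrac12\sum_{k<j}\sigma^z_k-\tfrac12\sum_{k>j}\sigma^z_k .
$$

A two-site calculation shows that the commutator of the bond $(j,j+1)$ with $J$ is $-\frac i2\sin\gamma\,(J_j-J_{j+1})$. Summing over bonds and using $S^z=0$, we get

$$
(\mathcal H-\mathcal E)J|0\rangle=-\tfrac i2\sin\gamma\left(q^{-1/2}\sigma_1^+-q^{1/2}\sigma_L^+\right)|0\rangle . \tag{7}
$$

Let $D'_j$ be $D_j$ with site 1 omitted, and put $W=\sum_{j\ge2}\langle\sigma^-_1\sigma^+_jq^{D_j'}\rangle$. Spin flip followed by Hermitian conjugation leaves the operator in $W$ unchanged, so $W$ is real. Since $|0\rangle$ is real, $W$ is also unchanged by $q\to q^{-1}$, and hence by $\sigma^+\leftrightarrow\sigma^-$. Applying $q^{-1/2}\langle0|\sigma_1^-(\mathcal H-\mathcal E)^{-1}$ to Eq. (7) gives

$$
\tfrac12q^{-1}+W=-\tfrac i2\sin\gamma\,\left(q^{-1}\chi_{11}-\chi_{1L}\right). \tag{8}
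$$

The imaginary part is Eq. (4). This identity is a spin-chain analogue of the one found by Duminil-Copin and Smirnov for self-avoiding walks in a strip [14]. The real part, combined with Eq. (4), gives

$$
\sin^2\!\gamma\;\chi_{1L}=-1-2\Delta W . \tag{9}
$$

At $\Delta=0$, Eq. (4) reads $\chi_{1L}=-1$, and Eq. (6) gives $A_e=1$. It therefore remains to prove Eq. (5) for $\gamma\neq\pi/2$.

We next construct the Bethe roots. For $0<a<\pi$ let

$$
\theta_a(\lambda)=2\arctan(\cot a\,\tanh\lambda),\qquad
\int\theta_a'(\lambda)e^{ik\lambda}d\lambda=2\pi\frac{\sinh[(\frac\pi2-a)k]}{\sinh(\frac\pi2k)}, \tag{10}
$$

and write $p=\theta_{\gamma/2}$ and $K=\theta_\gamma'/2\pi$. For $\gamma<\pi/2$ the Fourier transform $\hat K$ is positive. For $\gamma>\pi/2$ the kernel $K$ is negative. The Bethe equations [15] for $0<\lambda_1<\dots<\lambda_M$ are

$$
Z(\lambda_j)=2\pi j,\qquad Z(\lambda)=(2L+1)p(\lambda)+\theta_{(\pi-\gamma)/2}(\lambda)-\sum_k\theta_\gamma(\lambda-\lambda_k). \tag{11}
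$$

Unless stated otherwise, $k$ runs over $\pm1,\dots,\pm M$, with $\lambda_{-k}=-\lambda_k$. We also set $\lambda_0=0$ and introduce the staircase $N(\lambda)=\pi\sum_{k=-M}^M\mathrm{sgn}(\lambda-\lambda_k)$. Note that $Z(\infty)=N(\infty)=\pi(L+1)$. Every solution of Eq. (11) satisfies

$$
Z'(\lambda_j)>0,\qquad |Z-N|\le\pi . \tag{12}
$$

For $\gamma\ge\pi/2$, Eq. (12) is immediate, because $Z'>0$ everywhere. For $\gamma<\pi/2$ we use a function suggested by the quantum Wronskian [16]:

$$
w(\lambda)=\frac{\tanh\lambda\,\sinh^{2L}\!\lambda}{Q(\lambda+\frac{i\gamma}2)Q(\lambda-\frac{i\gamma}2)},\qquad Q(\lambda)=\prod_k\sinh(\lambda-\lambda_k).
$$

It is odd, $i\pi$-periodic, positive for $\lambda>0$, and tends to $\pm1$ at $\pm\infty$. Since $\arg\sinh(\lambda+ia)=\frac12[\pi-\theta_a(\lambda)]$, we have for real $\lambda$

$$
w(\lambda+\tfrac{i\gamma}2)=i(-1)^Me^{-iZ(\lambda)/2}\,\frac{d(\lambda)}{Q(\lambda)},\qquad d(\lambda)>0 . \tag{13}
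$$

By Eq. (11), the residues of $w$ at $\lambda_k\pm i\gamma/2$ are therefore $\pm ir_k$ with real $r_k$. Its only other pole is at $i\pi/2$. Liouville's theorem and the limits at $\pm\infty$ then give

$$
w(\lambda)=\tanh\lambda-\sum_kr_k\,p'(\lambda-\lambda_k).
$$

Now let $\Pi(\lambda)=\theta'_{\gamma/2\eta}(\lambda/\eta)/2\pi\eta$. For $\gamma<\pi/2$ this kernel is positive, even, and decreasing in $|\lambda|$. Fourier transformation shows that

$$
2\,\mathrm{Re}\,p'(\lambda+\tfrac{i\gamma}2)=\theta_\gamma'=\Pi*p',\qquad
2\,\mathrm{Re}\tanh(\lambda+\tfrac{i\gamma}2)=\Pi*\tanh+\eta^{-1}\tanh(\lambda/\eta).
$$

Consequently,

$$
2\,\mathrm{Re}\,w(\lambda+\tfrac{i\gamma}2)=(\Pi*w)(\lambda)+\eta^{-1}\tanh(\lambda/\eta)>0\qquad(\lambda>0). \tag{14}
$$

Equations (13) and (14) show that the only positive zeros of $\sin(Z/2)$ are the $\lambda_j$, and that they are simple. Together with Eq. (11) and the values $Z(0)$ and $Z(\infty)$, this proves Eq. (12).

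The Jacobian of Eq. (11) is the restriction to odd vectors of the Gaudin matrix

$$
G_{jk}=Z'(\lambda_j)\delta_{jk}+\theta_\gamma'(\lambda_j-\lambda_k). \tag{15}
$$

For $\gamma<\pi/2$ we have $G\ge\mathrm{diag}\,Z'(\lambda_j)>0$ as a quadratic form, since $\hat K>0$. For $\gamma\ge\pi/2$ the off-diagonal elements are nonpositive and the row sums exceed $(2L+1)p'(\lambda_j)$, so $G^{-1}$ exists and has nonnegative elements. The free-fermion solution $p(\lambda_j)=\pi j/(L+1)$ at $\gamma=\pi/2$ can thus be continued analytically in $\gamma$, unless roots collide or escape.

Roots cannot collide with one another or with $0$, because $Z$ takes different values there. Suppose that exactly $h\ge1$ roots escape to $+\infty$, and add their equations. The mutual terms cancel, and in the limit we obtain $h^2(\pi-2\gamma)=-\pi h^2$. This is impossible for $\gamma<\pi$. Hence the solution is analytic on the whole interval $0<\gamma<\pi$.

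We calculate $W$ by differentiating with respect to an inhomogeneity, a device used for current operators in Ref. [17]. With an auxiliary spin $0$, let $P_k=\sigma_0^+\sigma_k^-+\sigma_0^-\sigma_k^+$ and $\mathcal L_k(\lambda)=\sinh(\lambda+\frac{i\gamma}2\sigma^z_0\sigma^z_k)+i\sin\gamma\,P_k$. Consider

$$
T(\lambda)=\mathrm{tr}_0\big[\mathcal L_L(\lambda)\cdots\mathcal L_2(\lambda)\,\mathcal L_1(\lambda-\xi)\mathcal L_1(\lambda+\xi)\,\mathcal L_2(\lambda)\cdots\mathcal L_L(\lambda)\big].
$$

We need the following results of Sklyanin [18]. At $\xi=0$, $T$ commutes with $\mathcal H$. If the roots solve Eq. (11) with one term $2p(\lambda)$ replaced by $p(\lambda-\xi)+p(\lambda+\xi)$, then the Bethe vector $\Psi$ satisfies $T\Psi=\Lambda\Psi$ with

$$
\Lambda=\frac{U(\lambda)Q(\lambda-i\gamma)+(\gamma\to-\gamma)}{\sinh\lambda\cosh\lambda\;Q(\lambda)},\qquad
U=\cosh(\lambda-\tfrac{i\gamma}2)\sinh^{2L-1}(\lambda+\tfrac{i\gamma}2)\prod_\pm\sinh(\lambda+\tfrac{i\gamma}2\pm\xi). \tag{16}
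$$

All these quantities are analytic in $\xi^2$. A dot will denote $\partial/\partial(\xi^2)$ at $\xi=0$, so that $G\dot\lambda=-p''$.

At $\gamma=\pi/2$ and $\xi=0$, $\Psi$ is a nonzero multiple of the filled Fermi sea. By continuity it is the ground state for nearby $\gamma$. Since $\langle0|$ is also a left eigenvector of $T$, it follows that $\langle\dot T\rangle=\dot\Lambda$ for such $\gamma$. We compare the two sides as $\lambda\to\infty$. With $Y=\sum_{j=1}^M\cosh2\lambda_j$, Eq. (16) gives

$$
\Lambda=(e^{2\lambda}/4)^L\left\{2+e^{-2\lambda}\left[8Y\sin^2\gamma-4\Delta(L-1+\cosh2\xi)\right]+\cdots\right\}.
$$

On the operator side, the derivative of $\mathcal L_1(\lambda-\xi)\mathcal L_1(\lambda+\xi)$ is $-1+i\sin\gamma\sinh(\lambda-\frac{i\gamma}2)P_1$. Each remaining factor is

$$
\mathcal L_k=\tfrac12e^{\lambda}\big[q^{\sigma_0^z\sigma^z_k/2}+2i\sin\gamma\,e^{-\lambda}P_k+O(e^{-2\lambda})\big].
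$$

In units of $(e^{2\lambda}/4)^{L-1}$, the term $-1$ contributes $-2\Delta$, because sites $2,\dots,L$ carry total spin $\pm\frac12$. The term $P_1$ must be paired with one $P_j$. There are two values of the auxiliary spin, and $P_j$ may stand on either side of $P_1$. The four cases give $\sigma_1^\pm\sigma_j^\mp q^{\pm D'_j}$ with both signs chosen independently, each multiplied by $-\sin^2\gamma$. Thus $-2\Delta-4W\sin^2\gamma=-2\Delta+2\dot Y\sin^2\gamma$, or $\dot Y=-2W$. Both sides of this equation are analytic in $\gamma$, so it holds on all of $(0,\pi)$. Equation (9) becomes the exact formula

$$
\sin^2\!\gamma\;\chi_{1L}=\Delta\sum_ke^{2\lambda_k}\dot\lambda_k-1,\qquad \dot\lambda=-G^{-1}p'' . \tag{17}
$$

We now turn to the limit $L\to\infty$, starting from the integral-equation form of Eq. (11) [19]. It reads $Z=2Lp+\beta-K*N$, where $\beta=p+\theta_{(\pi-\gamma)/2}+\theta_\gamma$. Define $\rho$, $\beta_0$, and $R$ by

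$$
\rho+K*\rho=p',\qquad \beta_0+K*\beta_0=\beta,\qquad R+K*R=K .
$$

Equation (10) gives $\rho=2\mu/\cosh2\mu\lambda$. It also shows that $\beta_0'$, $R$, and their derivatives are $O(e^{-a|\lambda|})$ for any $a<\min(2\mu,2/\eta)$. With $Z_0=2L\int_0^\lambda\rho+\beta_0$ we have

$$
Z-Z_0=-K*(N-Z_0)=R*(Z-N). \tag{18}
$$

Equation (12) therefore implies that $N-Z_0=O(1)$.

The largest roots lie near $\lambda=\ell$, where

$$
e^{2\ell}=(2L/\pi\kappa)^{2-2\eta}. \tag{19}
$$

Put $t=\lambda-\ell$ and $t_n^{(L)}=\lambda_{M+1-n}-\ell$. Let $\zeta_L$, $\nu_L$, and $\zeta_{0L}$ be $\pi(L+1)$ minus $Z$, $N$, and $Z_0$, respectively, regarded as functions of $t$. Then $\zeta_{0L}\to\zeta_0(t)=2\pi\kappa e^{-2\mu t}$ locally uniformly, together with its derivative.

We call a decreasing sequence $t_1>t_2>\cdots$ *admissible* if $\nu(t)=2\pi\,\#\{n:t_n>t\}$ differs from $\zeta_0$ by a bounded function, and if

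$$
\zeta=\zeta_0-K*(\nu-\zeta_0)\quad\text{satisfies}\quad \zeta(t_n)=\pi(2n-1),\quad|\zeta-\nu|\le\pi . \tag{20}
$$

Since $\nu_L-\zeta_{0L}=O(1)$, each $t^{(L)}_n$ is bounded below, and only boundedly many are positive. Pass to a subsequence along which each converges in $(-\infty,\infty]$. Suppose that exactly $h\ge1$ of them tend to $+\infty$, and add their equations $\zeta_L(t^{(L)}_n)=\pi(2n-1)$, using Eq. (18). After these roots are removed from $\nu_L$, the difference $\nu_L-\zeta_{0L}$ is bounded and tends to zero at $+\infty$ uniformly in $L$. It therefore drops out, as does $\zeta_{0L}$, and we again obtain the impossible relation $\pi h^2=-h^2(\pi-2\gamma)$. All the limits are thus finite. By dominated convergence they form an admissible sequence, and $\zeta_L\to\zeta$ locally in $C^1$.

There is at most one admissible sequence. To see this, note that $\zeta-\zeta_0=R*s$, where $s=\zeta-\nu$ is a periodic sawtooth function of $\zeta$ with zero mean. The derivatives of $\zeta-\zeta_0$ are bounded, so an integration by parts gives $\int_{-\infty}^ts=O(e^{2\mu t})$ as $t\to-\infty$. Hence $\zeta-\zeta_0=O(e^{\delta t})$ there, for some $\delta>0$. Since $|\zeta'(t_n)|$ is of order $n$, two admissible sequences obey $t_n-\tilde t_n=O(n^{-1-\delta/2\mu})$. It follows that $g=\nu-\tilde\nu$ is bounded and integrable.

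If $\gamma<\pi/2$, the last condition in Eq. (20) gives $(\zeta-\tilde\zeta)g\ge0$ pointwise. On the other hand, $\int(\zeta-\tilde\zeta)g\,dt=-\int\hat K|\hat g|^2dk/2\pi$. As $\hat K>0$, we conclude that $g=0$.

If $\gamma>\pi/2$, then $K*\zeta_0$ converges and equals $-\zeta_0$, so $\zeta=|K|*\nu$. Suppose the sequences differ. After exchanging them if necessary, $t_n-\tilde t_n$ attains a positive maximum $c$ at some $n$. Then $\nu(t+c)\le\tilde\nu(t)$, with strict inequality on a set of positive measure. This gives $\zeta(t_n)<\tilde\zeta(\tilde t_n)$, contradicting Eq. (20).

We next show that the admissible sequence is $t_n=-\frac12\ln E_n$, where $0<E_1<E_2<\cdots$ are the eigenvalues of

$$
-y''+e^{2z}y=E\,e^{2\eta z}y , \tag{21}
$$

with $y$ bounded as $z\to-\infty$ and decaying as $z\to+\infty$. This is an instance of the ODE/IM correspondence of Dorey and Tateo and of Bazhanov, Lukyanov, and Zamolodchikov [20]. Related rigorous results for $\eta<\frac12$ are in Ref. [21]. The argument below covers all $\eta$.

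For general $E$, normalize the solution that decays at $+\infty$ so that $y(z,E)=-z+m(E)+o(1)$ as $\mathrm{Re}\,z\to-\infty$. Green's identity gives

$$
m(E)-m(E')=(E-E')\int e^{2\eta z}\,y(z,E)\,y(z,E')\,dz .
$$

Thus $m$ is the meromorphic Weyl function. It maps the upper half-plane into itself and has simple poles at the $E_n$. Since $y(z,0)=K_0(e^z)$ is a modified Bessel function,

$$
m'(0)=\int_0^\infty K_0(x)^2x^{2\eta-1}dx=\frac{\sqrt\pi\,\Gamma(\eta)^3}{4\,\Gamma(\eta+\frac12)} . \tag{22}
$$

We use two standard consequences of the Liouville–Green approximation with error bounds [22]. First, the number of eigenvalues below $E$ is

$$
\mathcal N(E)=\frac1\pi\int\left(Ee^{2\eta z}-e^{2z}\right)_+^{1/2}dz+O(1)=\kappa E^\mu+O(1). \tag{23}
$$

Second, $\ln y=-e^z[1+o(1)]$ as $\mathrm{Re}\,z\to\infty$ with $|\mathrm{Im}\,z|\le\pi$. The zeros and poles of $m$ interlace, so Eq. (23) also implies that $m$ has finite order.

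The functions $y(z,E/q)$ and $y(z+i\pi,qE)$ solve the same equation. They are linearly independent, because along $\mathrm{Im}\,z=-\pi$ the first grows and the second decays. Comparing them as $z\to-\infty$, we find that

$$
\omega(E)=1-\frac{m(qE)-m(E/q)}{i\pi}
$$

has no zeros. Since $\omega(0)=1$, this means that $\mathrm{Im}\,m(qE)<\pi/2$ for $E>0$.

It follows that $\mathrm{Im}\,m(q^2E)\le\pi/2$ for $E>0$. For $\gamma>\pi/2$ this is clear, because $q^2E$ lies in the lower half-plane. For $\gamma<\pi/2$ we apply the Phragmén–Lindelöf principle in the sector $\gamma<\arg E<\pi$. There $m=O(1+|E|)$, and $\mathrm{Im}\,m\le\pi/2$ on the boundary. In both cases $\mathrm{Re}\,\omega(qE)\ge\frac12$.

With $E=e^{-2t}$, we define

$$
\zeta=2\pi\mathcal N(E)-2\,\mathrm{Arg}\,\omega(qE),\qquad\text{so that}\qquad
\tan\frac\zeta2=\frac{m(E)-\mathrm{Re}\,m(q^2E)}{\pi-\mathrm{Im}\,m(q^2E)} . \tag{24}
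$$

This function is smooth. It satisfies $|\zeta-\nu|\le\pi$ with $\nu=2\pi\mathcal N$, and it crosses $\pi(2n-1)$ at $E_n$ with nonzero slope. For small $E$,

$$
\zeta=\frac4\pi\sin^2\!\gamma\;m'(0)\,E+O(E^2). \tag{25}
$$

By Eq. (23), $\nu-\zeta_0$ is bounded. It remains to check the convolution equation in Eq. (20). The function $e^{i\zeta}=\omega(E/q)/\omega(qE)$ is meromorphic and of finite order, with zeros at $q^{-2}E_n$ and poles at $q^2E_n$. Hadamard's theorem therefore expresses $\zeta$ as $\sum_n\theta_\gamma(t-t_n)$, up to polynomials in $E$ of bounded degree.

These polynomials are annihilated by $\mathcal D=\prod_{j=0}^I(\partial_t+2j)$, where $I>\mu$ is sufficiently large. Hence $\mathcal D\zeta=-(\mathcal DK)*\nu$, which converges because $\mathcal DK=O(e^{-2(I+1)t})$ as $t\to\infty$. We also have $(\mathcal DK)*\zeta_0=-\mathcal D\zeta_0$. Indeed, $\hat K(2i\mu)=-1$ when $\mu$ is not an integer, and both sides vanish when it is. Thus $\mathcal D$ annihilates $\zeta-\zeta_0+K*(\nu-\zeta_0)$, which must then be a polynomial in $E$. It is bounded and vanishes at $E=0$, so it is zero.

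The sequence is therefore admissible. By uniqueness, $t^{(L)}_n\to-\frac12\ln E_n$ along all even $L$.

The quantity that we need from this limit is $X_L=L+1-2\Delta Y$. By Eq. (11), $e^{2t}\zeta_L(t)\to4\sin\gamma\,X_Le^{-2\ell}$ as $t\to\infty$. Since $K(t)\simeq\frac2\pi\sin2\gamma\,e^{-2t}$, we can also write

$$
4\sin\gamma\;X_Le^{-2\ell}=-\frac2\pi\sin2\gamma\times
\begin{cases}\int e^{2t}(\nu_L-\zeta_{0L})\,dt, & \gamma<\pi/2,\\[2pt] \int e^{2t}\nu_L\,dt+O(Le^{-2\ell}), & \gamma>\pi/2 .\end{cases}
$$

The first line follows from Eq. (18), and the second from the definition of $X_L$.

Both integrals converge by dominated convergence, because $\nu_L$ vanishes beyond a fixed value of $t$. In the first case, $\nu_L-\zeta_{0L}$ is bounded, and $\zeta_{0L}=O(e^{-at})$ for $t>0$ with $a>2$. In the second case, $\nu_L\le\zeta_0+O(1)$ with $2\mu<2$, and $Le^{-2\ell}\to0$. By Eq. (20), the limit of the right-hand side is in each case $\lim_{t\to\infty}e^{2t}\zeta(t)$. Equation (25) then yields

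$$
X_L\,e^{-2\ell}\longrightarrow\frac{\sin\gamma}{\pi}\,m'(0). \tag{26}
$$

Finally, we estimate $\dot\lambda$ in Eq. (17). Let $\varphi(\lambda)=\tanh2\mu\lambda$, so that $\varphi\rho=-\rho'/2\mu$. The function $\sigma=N-2L\int_0^\lambda\rho$ is $O(1)$. We regard functions of $\lambda$ as vectors by evaluating them at the roots. Inserting $dN=2L\rho\,d\lambda+d\sigma$ into Eq. (15), we obtain

$$
G\varphi=-\frac L\mu\,p''+r,\qquad r(\lambda)=\varphi(\lambda)\beta'(\lambda)+\int K(\lambda-x)\,[\varphi(x)-\varphi(\lambda)]\,d\sigma(x).
$$

An integration by parts gives $r=O(e^{-2|\lambda|})$, since $K$ and $K'$ are $O(e^{-2|\lambda|})$ and $4\mu>2$. Thus $\dot\lambda=(\mu/L)(\varphi-u)$ with $u=G^{-1}r$. We claim that

$$
\sum_ke^{2\lambda_k}u_k=o(e^{2\ell}). \tag{27}
$$

For $\gamma>\pi/2$, the matrix $G^{-1}$ has nonnegative elements, and the row sums of $G$ exceed a constant times $Le^{-2|\lambda_j|}$. Hence $u_k=O(1/L)$. Since $\sum_ke^{2\lambda_k}=O(e^{2\ell})$ in this regime, Eq. (27) follows.

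For $\gamma<\pi/2$, write $Z'_k=Z'(\lambda_k)$. We first show that the sum of $1/Z_k'$ over the roots in any unit interval is $O(1)$. Equation (18) gives $Z'=2L\rho+O(1)$, and a unit interval contains $O(1+L\rho)$ roots. This proves the bound wherever $L\rho$ exceeds a large constant. The remaining roots are bounded in number. For them $Z'_k$ converges to one of the values $|\zeta'(t_n)|$, which are nonzero by Eq. (24).

We now apply the Combes–Thomas argument [23]. The matrix $G_{jk}/(Z'_jZ'_k)^{1/2}$ is at least $1$ as a quadratic form. Conjugating it by $\mathrm{diag}\,e^{\alpha\lambda_k}$ adds the matrix

$$
\theta_\gamma'(\lambda_j-\lambda_k)\,\big[e^{\alpha(\lambda_j-\lambda_k)}-1\big]\big/(Z'_jZ'_k)^{1/2}.
$$

By the bound just proved and Schur's test with the vector $(Z_k')^{-1/2}$, this matrix has norm $O(\alpha)$. For a small fixed $\alpha>0$ we therefore have

$$
\sum_kZ_k'e^{2\alpha\lambda_k}u_k^2\le4\sum_k\frac{e^{2\alpha\lambda_k}r(\lambda_k)^2}{Z_k'}=O(1).
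$$

Since $\lambda_k\le\ell+O(1)$, the Cauchy–Schwarz inequality bounds the sum in Eq. (27) by $O(e^{(2-\alpha)\ell})$. This proves Eq. (27).

To evaluate the contribution of $\varphi$, note that $F=e^{2\lambda}(1-\varphi)$ has bounded variation. Hence

$$
\sum_ke^{2\lambda_k}\varphi(\lambda_k)=2Y-\sum_kF(\lambda_k)=2Y-\frac L\pi\int F\rho\,d\lambda+O(1).
$$

For $|x|<2\mu$ we have $\int e^{x\lambda}(1-\varphi)\rho\,d\lambda=\pi(1-x/2\mu)/\cos(\gamma x/2)$. The left-hand side is analytic up to $x=6\mu>2$, so $\int F\rho\,d\lambda=\pi(1-1/\mu)/\Delta$. When these results are inserted into Eq. (17), the constant terms cancel and

$$
\sin^2\!\gamma\;\chi_{1L}=-\frac\mu L\,X_L+o\!\left(\frac{e^{2\ell}}L\right). \tag{28}
$$

Equations (19), (22), (26), and (28) together give Eqs. (5) and (6). This completes the proof.

For $\Delta\ne0$, Eq. (4) now gives the local susceptibility,

$$
\chi_{11}=\frac1\Delta-\frac{A_e}{\Delta}L^{1-2\eta}\,[1+o(1)]. \tag{29}
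$$

It tends to exactly $1/\Delta$ for $0<\Delta<1$, and it diverges with the amplitude $A_e/|\Delta|$ for $-1<\Delta<0$.

We close with the consequences for equal-time correlations. Unlike everything above, they assume the Gaussian description used in Ref. [2]. In that description an end spin is a boundary vertex operator of dimension $\eta$ with an unknown normalization $B_e$, and

$$
\langle S^x_1(\tau)S^x_L(0)\rangle\simeq-B_e\left[\frac{\pi}{2L\cosh(\pi v\tau/2L)}\right]^{2\eta},\qquad v=\mu\sin\gamma .
$$

Integrating over $\tau$ and comparing with Eq. (5), we obtain

$$
B_e=\frac{\Gamma(\eta)^2\,\kappa^{2\eta-2}}{8\pi^2(1-\eta)^2}. \tag{30}
$$

With $f_\alpha(x)=\big[\frac{2(L+1)}\pi\sin\frac{\pi x}{2(L+1)}\big]^\alpha$, and for $k$ far from both ends, this gives

$$
\langle S^x_1S^x_L\rangle\simeq-B_e\Big(\frac\pi{2L}\Big)^{2\eta},\qquad
\langle S^x_1S^x_k\rangle\simeq(-1)^{k-1}\sqrt{A_xB_e}\;\frac{f_{\eta/2}(2k)}{f_{2\eta}(k)} . \tag{31}
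$$

At $\Delta=0$ we find $B_e=1/\pi$, in agreement with the free-fermion result $\langle S_1^xS_L^x\rangle\simeq-1/2L$. Values of the closed forms are listed in Table I.

In summary, we have proved the exponent and the closed-form amplitude of the end-to-end transverse susceptibility of the open XXZ chain for all $-1<\Delta<1$. We have also proved an exact sum rule that determines the local susceptibility of an end spin. This adds a boundary amplitude to the bulk amplitudes of Refs. [2–5], and it is established on the lattice without fitting or field theory. We have not proved the bulk formulas themselves, and the Heisenberg point is not covered by Eq. (5). A lattice proof of the equal-time formulas (31) also remains to be given.

**TABLE I.** Boundary amplitudes evaluated from Eqs. (6), (29), and (30).

| $\Delta$ | $\eta$ | $\kappa$ | $A_e$ | $B_e$ | $\lim_{L\to\infty}\chi_{11}$ |
|---|---|---|---|---|---|
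| $-1/2$ | $1/3$ | $0.835$ | $1.450$ | $0.260$ | $\infty$ |
| $0$ | $1/2$ | $1/2$ | $1$ | $1/\pi$ | not fixed by Eq. (29) |
| $1/2$ | $2/3$ | $1/\pi$ | $1.038$ | $0.448$ | $2$ |

---

[1] A. Luther and I. Peschel, Phys. Rev. B **12**, 3908 (1975).

[2] T. Hikihara and A. Furusaki, Phys. Rev. B **58**, R583 (1998); cond-mat/9803159.

[3] S. Lukyanov and A. Zamolodchikov, Nucl. Phys. B **493**, 571 (1997).

[4] S. Lukyanov, Phys. Rev. B **59**, 11163 (1999); S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003).

[5] T. Hikihara, A. Furusaki, and S. Lukyanov, arXiv:1706.02538.

[6] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, J. Stat. Mech. (2009) P04003; A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, arXiv:1010.2268.

[7] K. Ryan, arXiv:2608.21306.

[8] H. Duminil-Copin, K. K. Kozlowski, P. Lammers, and I. Manolescu, arXiv:2603.06268; OpenAI, *The Gaussian free field limit of the balanced six-vertex model with variance multiplier 1/arcsin(c/2)*, preprint (2026).

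[9] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992). For the logarithms at $\Delta=1$, see I. Affleck and S. Qin, cond-mat/9907284.

[10] M. Jimbo, R. Kedem, T. Kojima, H. Konno, and T. Miwa, hep-th/9411112; B. Pozsgay and O. Rákos, arXiv:1804.09992; T. Bargheer, T. Batmunkh, and P. Ryan, arXiv:2610.27062.

[11] V. Fateev, S. Lukyanov, A. Zamolodchikov, and Al. Zamolodchikov, Phys. Lett. B **406**, 83 (1997).

[12] I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986).

[13] V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).

[14] H. Duminil-Copin and S. Smirnov, Ann. Math. **175**, 1653 (2012). For the connection with quantum-group currents, see Y. Ikhlef, R. Weston, M. Wheeler, and P. Zinn-Justin, J. Phys. A **46**, 265205 (2013).

[15] F. C. Alcaraz, M. N. Barber, M. T. Batchelor, R. J. Baxter, and G. R. W. Quispel, J. Phys. A **20**, 6397 (1987).

[16] G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).

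[17] B. Pozsgay, arXiv:2005.06242; M. Borsi, B. Pozsgay, and L. Pristyák, arXiv:1908.07320.

[18] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988). Both boundary matrices are the identity here.

[19] A. Klümper, M. T. Batchelor, and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995).

[20] P. Dorey and R. Tateo, J. Phys. A **32**, L419 (1999); V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001). For the scaling of lattice roots, see S. Gehrmann, G. A. Kotousov, and S. L. Lukyanov, arXiv:2406.12102.

[21] A. Avila, Commun. Math. Phys. **249**, 305 (2004); R. Conti and D. Masoero, arXiv:2112.14625.

[22] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6. For Eq. (23), shift the turning point to $z=0$, which turns the equation into $y''+E^{2\mu}(e^{2\eta z}-e^{2z})y=0$. The error-control integral is $O(1)$ on $-(\mu/\eta)\ln E<z<-E^{-2\mu/3}$. By Sturm comparison, the solution bounded at $-\infty$ has $O(1)$ zeros outside this interval.

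[23] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
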